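\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]

\begin{document}
\title[Heights, discriminants and torsion]{Heights and discriminants on modular curves:\\ Linear bounds for torsion, and the problem of Hindry and Silverman}
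\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the number of torsion points that an elliptic curve $E$ can have over a number field $K$ of large degree $d$. We begin with what is known. Merel \cite{Me} proved that $|E(K)_{\tors}|$ is bounded in terms of $d$ alone (see \cite{Ya} for a new proof in the case of prime order). The explicit bounds of Oesterl\'e and Parent \cite{Pa1} are exponential in $d$. The largest known groups have order about $d\log\log d$, and they occur on curves with complex multiplication \cite{Br}. Clark and Pollack \cite{CP} showed that this is the true maximal order for such curves:
\begin{equation}\label{CPb}
|E(K)_{\tors}|\ll d\log\log d\qquad(E\text{ with CM},\ d\geq3).
\end{equation}
For the much larger class of curves with integral $j$-invariant, Hindry and Silverman \cite{HS} proved in 1999 that
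\begin{equation}\label{HSb}
|E(K)_{\tors}|\ll d\log 2d\qquad(j(E)\text{ integral}).
\end{equation}
The problem, which goes back to their note, is to replace \eqref{HSb} by \eqref{CPb}. We do so here, with one exception which we cannot remove: nearly cyclic groups whose field of definition has root discriminant $d^{o(1)}$.

We need some notation. Write $\rd(K)=|\mathrm{disc}\,K|^{1/d}$ for the root discriminant, and $h=h(j(E))$ for the absolute logarithmic Weil height of the $j$-invariant. Let $G\subset E(\overline\Q)$ be a finite subgroup. Denote by $K_G$ the fixed field of those $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ for which some isomorphism $E\to E^\sigma$ sends every $P\in G$ to $P^\sigma$. When $|G|\geq25$, this is the smallest field over which $E$ has a model with all the points of $G$ rational. Implied constants are absolute unless a subscript indicates otherwise. Our results all follow from a lower bound for the height.

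\begin{Theorem}\label{main}
Let $E$ be an elliptic curve over $\overline\Q$ without complex multiplication, and let $G$ be a subgroup of order $Q\geq25$. Suppose that $d=[K_G:\Q]$ is at most $Q$. Then, for every $\kappa$ with $2\leq\kappa\leq\log Q$,
\[
\log\rd(K_G)\leq\frac h6+O\Bigl(\Bigl(e^{-\kappa}+\frac{\kappa d}{Q}\Bigr)(h+\log Q)+(\log\log Q)^2\Bigr).
\]
\end{Theorem}

The Hodge index theorem and the adjunction formula give such an inequality with an extra term $\log Q$ on the right, and this term is of the size responsible for the logarithm in \eqref{HSb}. We cancel it by means of the congruences $T_\ell\equiv\Fr+\cdots\pmod\ell$ for the primes $\ell\leq Q$. Kato's theorem \cite{Ka} ensures that they enter with exactly the weight needed.

Frobenius congruences were used to bound heights from below by Dobrowolski \cite{Do}. The series $\sum\langle v,T_nv\rangle q^n$ of height pairings is that of Gross and Zagier \cite{GZ}, and our upper bound for its coefficients is a form of Mumford's inequality \cite{Mu}. The winding quotient was introduced into the torsion problem by Merel \cite{Me}, after Mazur. Parent \cite{Pa2} combined it with Arakelov theory to bound from \emph{above} the heights of quadratic points on $X_0(p)$.

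\subsection{Application to linear bounds for torsion}
The first application requires no integrality.

\begin{Theorem}\label{linear}
There is an absolute constant $c$ with the following property. Let $E$ be an elliptic curve without complex multiplication over a field $K$ of degree $d$, and let $s$ be the number of primes of $K$ at which $j(E)$ has a pole. Let $G\subset E(K)$ be a subgroup of order $Q\geq25$ such that $\log\rd(K_G)\geq c(\log\log Q)^2$. Then
\[
Q\ll(d+s)\Lambda\log\Lambda,\qquad\text{where }\ \Lambda=2+\frac{\log Q}{\log\rd(K_G)}.
\]
In particular, if $\rd(K_G)\geq Q^\delta$ for some $\delta>0$, then $Q\ll_\delta d+s$.
\end{Theorem}

By the Weil pairing, the hypothesis is automatic unless $G$ is nearly cyclic.

\begin{Corollary}\label{noncyclic}
Let $E,K,d,s$ be as in Theorem \ref{linear}. If $E(K)$ contains $\Z/M\times\Z/N$ with $M\mid N$ and $M\geq N^\delta$, then $MN\ll_\delta d+s$.
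\end{Corollary}

\subsection{Application to the problem of Hindry and Silverman}
When $s=0$, Corollary \ref{noncyclic} and \eqref{CPb} solve the problem over every number field for groups with $M\geq N^\delta$. For groups of arbitrary shape, cyclic ones included, we solve it under a condition on $K$ alone.

\begin{Theorem}\label{integral}
Let $\delta>0$, and let $K$ have degree $d\geq3$. Suppose that every subfield $K'$ with $[K:K']\leq\log d$ satisfies $\rd(K')\geq d^\delta$. Then every elliptic curve $E/K$ with integral $j$-invariant satisfies
\[
|E(K)_{\tors}|\ll_\delta d\log\log d.
\]
If $E$ has no complex multiplication, then $|E(K)_{\tors}|\ll_\delta d$.
\end{Theorem}

\begin{Corollary}\label{examples}
The conclusions of Theorem \ref{integral} hold in each of the following cases:
\begin{itemize}
\item[(a)] $K$ has no proper subfield other than $\Q$, and $\rd(K)\geq d^\delta$;
\item[(b)] some prime $p\geq d^\delta$ is totally ramified in $K$;
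\item[(c)] $K$ contains an abelian extension of $\Q$ of degree at least $d^\delta$.
\end{itemize}
\end{Corollary}

Fields of large degree and bounded root discriminant do exist, in class field towers. For those we obtain no improvement of \eqref{HSb}.

\section{The case of a point of prime order}

Here is an outline of the mechanism in the simplest situation. The proof itself is in section 2 and does not depend on this outline.

Let $G$ have prime order $p$, and suppose that $E$ is isogenous to none of its other conjugates. Ignore also the isogenies which are not cyclic. The Galois orbit of our point on $X_1(p)$ is a divisor $D$ of degree $d$, and it defines a class $v\in J_1(p)(\Q)\otimes\Q$. Put $b_n=\langle v,T_nv\rangle$. Up to errors of size about $nd^2p^{-2}(h+\log pn)$, the number $-b_n$ is the intersection number of $D$ and $T_nD$. Up to these errors, therefore,
\[
b_1\leq d\Bigl(\log p+\frac h6-\log\rd(K_G)+O(1)\Bigr),\qquad b_n\leq0\quad(n>1).
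\]
For a prime $\ell\neq p$ the divisor $T_\ell D$ contains $D$ modulo $\ell$, so that $b_\ell\leq-d\log\ell$.

Now $\sum b_nq^n$ is a cusp form of level $p$. It involves only newforms of positive rank, so its $L$-function vanishes at $1$. This says that the sum of $b_n/n$, cut off smoothly near $n=p$, is small. Since $\sum_{\ell\leq p}(\log\ell)/\ell=\log p+O(1)$, the primes cancel the term $\log p$ in $b_1$, and Theorem \ref{main} is what remains.

\section{Proof of the main inequality}

\subsection{Preliminaries}
Write $G\cong\Z/M\times\Z/N$ with $M\mid N$, so that $Q=MN$ and $N\geq5$. Throughout this section $K=K_G$.

Let $Y/\Q$ be the fine moduli curve of triples $(E,P_1,P_2)$, where $(P_1,P_2)$ embeds $\Z/N\times\Z/M$ in $E$, and let $X$ be its smooth compactification. The curve $X$ is connected, with field of constants $F=\Q(\mu_M)$. The map $\pi=j:X\to\mathbb P^1_\Q$ has degree
\begin{equation}\label{index}
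I=\frac12M\varphi(M)N^2\prod_{\ell\mid N}(1-\ell^{-2})\asymp\frac{\varphi(M)}{M}Q^2.
\end{equation}
A basis of $G$ gives a closed point $D$ of $Y$ with residue field $K$.

For $(n,M)=1$ put
\[
T_n(E,P_1,P_2)=\sum_C(E/C,P_1+C,P_2+C),
\]
where $C$ runs over the subgroups of order $n$ meeting $\langle P_1,P_2\rangle$ trivially. This correspondence is defined over $\Q$ and has degree at most $\sigma_1(n)=\sum_{k\mid n}k$. It is multiplicative in $n$. It acts on the abelian variety $J=\mathrm{Pic}^0_{X/\Q}$, and we let $\T\subset\mathrm{End}(J)\otimes\C$ be the algebra generated by the $T_n$. For a prime $\ell\nmid N$ the curve $X$ has good reduction, and on the points of the reduction we have the Eichler--Shimura relation
\begin{equation}\label{ES}
T_\ell=\Fr+\ell\langle\ell\rangle\Fr^{-1}.
\end{equation}
Here $\Fr$ is the $\ell$-th power Frobenius, and $\langle\ell\rangle$ multiplies $P_1$ and $P_2$ by $\ell$.

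Let $\cH$ be the upper half plane and $\Gamma=\Gamma_0(MN)\cap\Gamma_1(N)$. The map
\[
(\tau,u)\mapsto\bigl(\C/(\Z+M\tau\Z),\ 1/N,\ u\tau\bigr)
\]
identifies $(\Gamma\backslash\cH)\times(\Z/M)^\times$ with $Y(\C)$. In these coordinates $T_n$ is the usual Hecke correspondence on the first factor and multiplication by $n$ on the second. Hence
\begin{equation}\label{decomp}
H^0(X,\Omega^1)\otimes_\Q\C=\bigoplus_{\chi\bmod M}S_2(\Gamma),
\end{equation}
and $T_n$ acts on the summand $\chi$ as $\chi(n)$ times the usual operator.

For a divisor $A$ on $X$, of degree $a$ over $\Q$, let $v_A\in J(\Q)\otimes\Q$ be the class of $A-\frac aI\pi^*(\infty)$. By the Manin--Drinfeld theorem, $T_nv_A=v_{T_nA}$. Let $\langle\cdot,\cdot\rangle$ be the N\'eron--Tate pairing, normalized as in \eqref{FH} below. Put
\[
b_n=\langle v_D,T_nv_D\rangle\ \text{ if }(n,M)=1,\qquad b_n=0\ \text{ otherwise},
\]
and
\[
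w_n=\frac1n\exp\Bigl(-\frac{2\pi n}{\kappa Q}\Bigr).
\]

\subsection{The weighted sum of the pairings}

\begin{Lemma}\label{balance}
Suppose that $b_n\leq\alpha_n-\beta_n$ for all $n$, with $\alpha_n,\beta_n\geq0$. Then
\[
\sum_n\beta_nw_n\leq(1+e^{-\kappa})\sum_n\alpha_nw_n.
\]
\end{Lemma}

This rests on the next lemma, which is the only place where Kato's theorem is used.

\begin{Lemma}\label{modular}
The series $\phi(\tau)=\sum b_nq^n$, $q=e^{2\pi i\tau}$, is a cusp form of weight $2$ for a congruence subgroup containing $\mat10Q1$, and $L(\phi,1)=0$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{modular}]
The algebra $\T$ acts faithfully on \eqref{decomp}. Every linear form on the Hecke algebra of $S_2(\Gamma)$ has the shape $T\mapsto a_1(T\psi)$ with $\psi\in S_2(\Gamma)$. Applying this to $T\mapsto\langle v_D,Tv_D\rangle$, we find $\psi_\chi\in S_2(\Gamma)$ such that $b_n=\sum_\chi\chi(n)a_n(\psi_\chi)$ for all $n$. Thus $\phi$ is a linear combination of the cusp forms $\psi_\chi(\tau+u/M)$, $u\in\Z$. These are invariant under $\mat10Q1$, because
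\[
\mat1{u/M}01\mat10{MN}1\mat1{-u/M}01=\mat{1+uN}{-u^2N/M}{MN}{1-uN}\in\Gamma.
\]

The $T_n$ with $(n,N)=1$ generate a semisimple subalgebra of $\T$. By \eqref{decomp}, each of its characters is $T_n\mapsto a_n(f)$ for some newform $f$ of weight $2$. Let $e_f$ be the corresponding idempotent, and let $\phi_f$ be the series with coefficients $\langle v_D,T_ne_fv_D\rangle$, so that $\phi=\sum_f\phi_f$. The form $\phi_f$ is a sum of twists of the forms $e_f\psi_\chi$, and each of these twists has the eigenvalues of $f$ away from $N$. Hence $\phi_f$ is a linear combination of forms $f(m\tau)$, and $L(\phi_f,1)$ is a multiple of $L(f,1)$.

By \eqref{ES} and Faltings' isogeny theorem, the part of $J$ cut out by $f$ and its conjugates is isogenous over $\Q$ to a power of Shimura's abelian variety $A_f$. If $L(f,1)\neq0$, then the same holds for all conjugates of $f$ \cite{Sh}, and $A_f(\Q)$ is finite by Kato's theorem \cite[Corollary 14.3]{Ka}. In that case $e_fv_D=0$. So $L(\phi_f,1)=0$ for every $f$.
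\end{proof}

\begin{proof}[Proof of Lemma \ref{balance}]
Put $\Psi(\tau)=\sum b_nq^n/n$ and $H(z)=\Psi(-1/Qz)$. By Lemma \ref{modular}, $H'$ is a cusp form of period $1$, and $H(iy)\to L(\phi,1)=0$ as $y\to\infty$. So $H$ is a power series in $e^{2\pi iz}$ without constant term. Schwarz's lemma gives
\[
|H(i\kappa)|\leq\theta\max_{|x|\leq1/2}|H(x+i)|,\qquad\theta=e^{-2\pi(\kappa-1)}.
\]
For $|x|\leq1/2$ the point $-1/Q(x+i)$ has imaginary part at least $4/(5Q)\geq1/(\kappa Q)$. Therefore
\[
\Bigl|\sum b_nw_n\Bigr|\leq\theta\sum|b_n|w_n.
\]
We may assume that $\sum\alpha_nw_n$ is finite. Put $\gamma_n=\alpha_n-b_n\geq\beta_n$. Then $\sum(\gamma_n-\alpha_n)w_n\leq\theta\sum(\gamma_n+\alpha_n)w_n$. The lemma follows, since $(1+\theta)/(1-\theta)\leq1+e^{-\kappa}$ for $\kappa\geq2$.
\end{proof}

\subsection{Intersection numbers}
Let $\cX$ be the normalization of $\mathbb P^1_\Z$ in $X$. It is a scheme over $\cO_F$, and is smooth over $\Z[1/N]$. Put $N^*=12N$, and let $\cZ$ be the corresponding model of the curve of full level $N^*$. This is a regular scheme \cite[5.1.1, 10.9.1]{KM}, and $\cX$ is its quotient by a finite group. So every divisor on $\cX$ is $\Q$-Cartier. Intersection numbers on $\cX$ can be computed on a resolution, or on $\cZ$ after dividing by the degree.

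For an effective divisor $A$ on $Y$, we write $\cA$ for its closure in $\cX$, and $h(A)$ for the mean of $h(j)$ over its geometric points. Finite intersection numbers are weighted by the logarithms of the orders of the residue fields.

\begin{Lemma}\label{pairing}
If $A$ is an effective divisor on $Y$ of degree $a$ which does not contain $D$, then
\begin{equation}\label{off}
\langle v_D,v_A\rangle\leq-(\cD\cdot\cA)_{\rm fin}+O\Bigl(\frac{da}{I}\bigl(h+h(A)+\log Q\bigr)\Bigr).
\end{equation}
Moreover
\begin{equation}\label{diag}
0\leq\frac{b_1}{d}\leq\log Q+\frac h6-\log\rd(K)+O\Bigl(1+\frac dI(h+\log Q)\Bigr).
\end{equation}
\end{Lemma}

We first express the pairing as an intersection number. Let $\mu$ be the Fubini--Study measure of mass $1$ on $\mathbb P^1(\C)$, and let $\overline\cL$ be the pull-back of $\cO(1)$ with the Fubini--Study metric. Each component of $X(\C)$ has degree $I_0=I/\varphi(M)$ over $\mathbb P^1$. On it, let $g(z,w)\sim-\log|z-w|$ be the Green function of $\pi^*\mu/I_0$, normalized to have mean zero. Put $g=0$ for points on different components, and $g_A=\sum_{w\in A(\C)}g(\cdot,w)$.

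Let $\Phi_A$ be the vertical $\Q$-divisor for which $\cA+\Phi_A-\frac aI\cL$ has degree zero on all vertical curves, normalized to have $\cL$-degree zero in each fibre over $\cO_F$. Let $\widehat A$ be $\cO(\cA+\Phi_A)$ with the metric $\|1\|=e^{-g_A}$. The Hodge index theorem of Faltings and Hriljac \cite{Fa,Hr} states that
\begin{equation}\label{FH}
\langle v_D,v_A\rangle=-\Bigl(\widehat D-\frac dI\overline\cL\Bigr)\cdot\Bigl(\widehat A-\frac aI\overline\cL\Bigr).
\end{equation}
By our normalizations,
\[
\widehat D\cdot\widehat A=\adeg(\widehat D|_\cA),\qquad\overline\cL\cdot\widehat A=\adeg(\overline\cL|_\cA)\leq a(h(A)+1).
\]
Also $\overline\cL^2\geq0$. Hence, for every effective divisor $A$ on $Y$,
\begin{equation}\label{basic}
\langle v_D,v_A\rangle\leq-\adeg(\widehat D|_\cA)+\frac{da}{I}\bigl(h+h(A)+2\bigr).
\end{equation}

Two further lemmas are needed. The use of the heat kernel in the first is familiar from \cite{JK}.

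\begin{Lemma}\label{green}
There is an absolute constant $C$ such that $g_D\geq-Cd(\log Q)/I$ everywhere, and $\Phi_D\cdot\cA\geq-Cda(\log Q)/I$ for every effective divisor $A$ of degree $a$.
\end{Lemma}

\begin{proof}
Fix a component of $X(\C)$. It contains $d/\varphi(M)$ points of $D$, so for the first assertion we must show that $g\geq-C(\log Q)/I_0$.

Let $P_t$ be the heat semigroup of the Dirichlet integral on $L^2(\pi^*\mu)$. It preserves positivity and commutes with $\pi^*$. For $f\geq0$ we have $f\leq\pi^*\pi_*f$, and so
\[
P_1f\leq\pi^*P_1\pi_*f\ll\int f\,\pi^*\mu.
\]
Thus the kernels $k_t$ are non-negative and $k_1\ll1$.

On the $j$-line, $\mu$ is bounded by a multiple of the hyperbolic measure. So Selberg's bound $\lambda_1\geq3/16$ \cite{Se} gives $P_t$ an absolute spectral gap $\lambda>0$. It follows that $|k_t-1/I_0|\ll e^{-\lambda t}$ for $t\geq2$. Since $g=2\pi\int_0^\infty(k_t-1/I_0)\,dt$, we obtain
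\[
g\geq-2\pi t_0/I_0-O(e^{-\lambda t_0})\qquad(t_0\geq2).
\]
It remains to take $t_0=2+\lambda^{-1}\log I_0$.

The second assertion is unchanged by pull-back to $\cZ$, since $\Phi_D\cdot\cA$, $d$, $a$ and $I$ are all multiplied by the degree of the covering. So we work on $\cZ$, where $I=\frac12\varphi(N^*)|\mathrm{SL}_2(\Z/N^*)|$.

Only primes $\ell\mid N^*$ contribute. Write $N^*=\ell^kN'$ with $\ell\nmid N'$; then $N'\geq3$. Let $\mathfrak l\mid\ell$ be a prime of $\Z[\mu_{N^*}]$. By \cite[12.6.2, 13.7.6]{KM}, the fibre at $\mathfrak l$ is a reduced union of $r=\ell^{k-1}(\ell+1)$ geometrically irreducible curves $V_i$, all of the same $\cL$-degree. Each of them passes through all the supersingular points. By the mass formula, the number of these points is
\[
S=\frac{\ell-1}{24}|\mathrm{SL}_2(\Z/N')|.
\]
Write the part of $\Phi_D$ at $\mathfrak l$ as $\sum x_iV_i$, with $\sum x_i=0$, and choose $i$ with $x_i$ minimal. Taking degrees over the residue field of $\mathfrak l$, we get
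\[
-\frac{d}{r\varphi(N^*)}\leq\cD\cdot V_i-\frac{d}{r\varphi(N^*)}=\sum_{i'\neq i}(V_i\cdot V_{i'})(x_i-x_{i'})\leq Srx_i.
\]
The numbers $\cA\cdot V_i$ are non-negative, with sum $a/\varphi(N^*)$. Also
\[
\sum_{\mathfrak l\mid\ell}\log\mathrm N\mathfrak l=\frac{\varphi(N^*)}{\varphi(\ell^k)}\log\ell.
\]
So the contribution of $\ell$ to $\Phi_D\cdot\cA$ is at least
\[
-\frac{da\log\ell}{\varphi(N^*)\varphi(\ell^k)Sr^2}\geq-\frac{12\,da\log\ell}{I}.
\]
We conclude by summing over $\ell\mid N^*$.
\end{proof}

Let $\widetilde\cX\to\cX$ be the minimal resolution, and let $\omega$ be the dualizing sheaf of $\widetilde\cX$ over $\cO_F$. Consider the rational section
\[
\Theta=\frac{(dj)^6}{j^4(j-1728)^3}=\Delta(q)\Bigl(\frac{dq}{q}\Bigr)^6
\]
of $\omega^{\otimes6}$. It has neither zeros nor poles on $Y$, because $Y$ has no elliptic points.

\begin{Lemma}\label{canonical}
On $\widetilde\cX$ one has $\dv\Theta\leq\pi^*(\infty)+6\dv N$.
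\end{Lemma}

\begin{proof}
We first check this at the prime divisors of $\cX$. Only the vertical and the cuspidal ones matter. They all meet $\pi^{-1}(\infty)$, so we may pass to the completion $\Z[[q]]$ of $\mathbb P^1_\Z$ along $\infty$. A further finite covering adds six times its different to $\dv\Theta$, so we may pass to such a covering as well.

Take a level structure on the Tate curve $\mathbb G_m/q^\Z$. The inverse image in $\mathbb G_m$ of the group that it generates is $\mu_m\times t^\Z$, where $q=\zeta t^w$ for some $\zeta\in\mu_m$. Here $mw=MN$, and $M\mid m$ because the group contains all the $M$-torsion. As the level structure varies, the spectra of the rings $\Z[\mu_m][[t]]$ cover $\cX\times_{\mathbb P^1}\mathrm{Spec}\,\Z[[q]]$.

The dualizing module of such a ring over $\cO_F$ is $\mathfrak d^{-1}dt$, where $\mathfrak d$ is the different of $\Q(\mu_m)/F$. A generator of $\mu_m$ has its $(m/M)$-th power in $F$, so $\mathfrak d$ divides $m/M$. Now $\Theta$ is a unit times $q\,(w\,dt/t)^6$, and $w\mathfrak d$ divides $wm/M=N$. This proves the inequality on $\cX$.

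It follows that the positive part $B_+$ of $B=\dv\Theta-\pi^*(\infty)-6\dv N$ is exceptional. By minimality of the resolution, $B$ has non-negative degree on every exceptional curve. Hence $0\leq B\cdot B_+\leq B_+^2$. The intersection form is negative definite on exceptional divisors, so $B_+=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairing}]
If $A$ does not contain $D$, then
\[
\adeg(\widehat D|_\cA)=(\cD\cdot\cA)_{\rm fin}+\Phi_D\cdot\cA+\sum_{z\in A(\C)}g_D(z).
\]
So \eqref{off} follows from \eqref{basic} and Lemma \ref{green}.

We turn to \eqref{diag}, whose lower bound is the positivity of the N\'eron--Tate height. Let $\widetilde\cD=\mathrm{Spec}\,\cO$ be the closure of $D$ in $\widetilde\cX$, where $\cO$ is an $\cO_F$-order in $K$. Give $\cO(\widetilde\cD)$ the metric $e^{-g_D}$, and let $\widetilde\cD^2$ be the arithmetic degree of its restriction to $\widetilde\cD$. The pull-back of $\cD$ exceeds $\widetilde\cD$ by an effective vertical divisor. So \eqref{basic} and Lemma \ref{green} give
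\begin{equation}\label{self}
b_1\leq-\widetilde\cD^2+O\Bigl(\frac{d^2}I(h+\log Q)\Bigr).
\end{equation}

For each embedding $\sigma:K\to\C$, uniformize the component containing the corresponding point by $\cH$. Do this so that $\pi$ becomes the function $j(\tau)$, and so that the point is the image of some $\tau_\sigma$ in the standard fundamental domain. Write $j_\sigma=j(\tau_\sigma)$, and metrize $\omega|_{\widetilde\cD}$ by $\|d\tau\|_\sigma=1$. We have $-\log|\Delta(\tau_\sigma)|\leq\log^+|j_\sigma|+O(1)$. Hence, by Lemma \ref{canonical},
\begin{equation}\label{omega}
\adeg(\omega|_{\widetilde\cD})\leq d\Bigl(\log N+\frac h6+O(1)\Bigr).
\end{equation}

The residue map identifies $\omega(\widetilde\cD)|_{\widetilde\cD}$ with the trace dual of $\cO$ over $\cO_F$. The index of $\cO$ in this dual is at least $(\rd(K)/\rd(F))^d$, and $\rd(F)\leq M$. Therefore
\begin{equation}\label{adj}
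\adeg(\omega|_{\widetilde\cD})+\widetilde\cD^2\geq d\log\frac{\rd(K)}M+\sum_\sigma\gamma_\sigma,
\end{equation}
where $\gamma_\sigma$ is the limit of $g_D(\tau)+\log|\tau-\tau_\sigma|$ as $\tau\to\tau_\sigma$.

The function
\[
g_D(\tau)+\log|\tau-\tau_\sigma|-\frac d{2I}\log(1+|j(\tau)|^2)
\]
is superharmonic on $\cH$. Compare its value at $\tau_\sigma$ with its minimum on the circle $|\tau-\tau_\sigma|=1/2$, and use Lemma \ref{green}. This gives
\[
\gamma_\sigma\geq-\log2-O\Bigl(\frac dI\bigl(\log Q+\log^+|j_\sigma|\bigr)\Bigr).
\]
Together with \eqref{self}, \eqref{omega} and \eqref{adj}, this proves \eqref{diag}.
\end{proof}

\subsection{Isogenous conjugates}
For $(n,M)=1$ write
\[
T_nD=\nu_nD+D_n,
\]
with $D_n$ effective and not containing $D$. Put $\nu_n=0$ for the other $n$. Then $\nu_n$ is the number of terms of $T_n(E,P_1,P_2)$ which lie in $D$, and $\nu_1=1$. Set
\[
W=\sum_{n\leq Q^2}\frac{\nu_n}n\geq1.
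\]
The absence of complex multiplication is used only in the following lemma.

\begin{Lemma}\label{isog}
There are $O((\log Q)^2)$ primes $\ell\leq Q^2$ with $\nu_\ell\neq0$. Moreover
\[
\sum_{n\leq Q^2}\frac{\nu_n\log n}n\ll W(\log\log Q)^2.
\]
\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of isomorphism classes of conjugates of $E$ which are isogenous to $E$. Then $|\Omega|\leq d\leq Q$. For $x,y\in\Omega$, the group $\mathrm{Hom}(x,y)$ is generated by a cyclic isogeny, whose degree we call $m(x,y)$. Thus $\nu_n$ is at most the number of pairs $(x,k)$, with $x\in\Omega$ and $k\geq1$, for which $n=k^2m(E,x)$. The Galois stabilizer of the isogeny class acts transitively on $\Omega$ and preserves $m$.

A curve isogenous to $E$ determines a vertex in the tree of $\mathrm{PGL}_2(\Q_\ell)$ for each $\ell$, and is determined by these vertices. The distance between the vertices of $x$ and $y$ is $\mathrm{ord}_\ell\,m(x,y)$. By transitivity, the greatest distance from a vertex of $\Omega$ to the others does not depend on the vertex. So all these vertices are equally far from the midpoint of a diameter of $\Omega$; that is, they lie on a sphere.

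On a sphere the distance is ultrametric, and at most $\ell^{\lfloor e/2\rfloor}$ vertices lie at distance $e$ from a given one. In particular
\begin{equation}\label{count}
|\{x\in\Omega:m(E,x)=m\}|\leq\prod_{\ell^e\|m}\ell^{\lfloor e/2\rfloor}.
\end{equation}
By the ultrametric property, $m(x,y)\mid R$ is an equivalence relation on $\Omega$ for every integer $R\geq1$. By transitivity, its classes all have the same size.

Start with $R=1$. As long as there is an $x$ with $m(E,x)\leq Q^2$ and $m(E,x)\nmid R$, multiply $R$ by $m(E,x)$. Each step at least doubles the size of the classes, so there are at most $\log_2Q$ steps. We end with an integer $R$ which has $O((\log Q)^2)$ prime factors and is divisible by every $m(E,x)\leq Q^2$. This proves the first assertion.

Put $\eta=1/(10\log\log Q)$. By \eqref{count},
\[
\sum_{n\leq Q^2}\frac{\nu_n}{n^{1-\eta}}\leq\zeta(2-2\eta)\prod_{\ell\mid R}\frac{1+\ell^{\eta-1}}{1-\ell^{2\eta-1}}\leq\exp\bigl(O(\log\log Q)\bigr).
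\]
For the last step, note that a sum of $\ell^{2\eta-1}$ over $r\geq1$ primes is at most $r^{2\eta}(1+\log r)$. The second assertion now follows from Jensen's inequality, applied to $\eta\log n$ with the probability weights $\nu_n/(nW)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An isogeny of degree $n$ changes $h(j)$ by $O(\log2n)$ \cite{Pz}. So \eqref{off} gives $b_n\leq\alpha_n-\beta_n$ for $(n,M)=1$, where
\[
\alpha_n=\nu_nb_1+C\sigma_1(n)\frac{d^2}I(h+\log Qn),\qquad\beta_n=(\cD\cdot\cD_n)_{\rm fin},
\]
and $C$ is an absolute constant. For the other $n$ put $\alpha_n=\beta_n=0$. We estimate the two sides of Lemma \ref{balance}.

For $y\geq M^2$ we have
\[
\sum_{\substack{n\leq y\\(n,M)=1}}\frac{\sigma_1(n)}n\leq\sum_{k\leq y}\frac{\varphi(M)}k\Bigl(\frac y{kM}+1\Bigr)\ll\frac{\varphi(M)}My.
\]
Since $\nu_n\leq\sigma_1(n)$ and $\kappa\leq\log Q$, we also have $\sum_{n>Q^2}\nu_nw_n\ll1/Q$. By \eqref{index}, and as $Q\geq M^2$, it follows that
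\begin{equation}\label{upper}
\sum\alpha_nw_n\leq\bigl(W+O(1/Q)\bigr)b_1+O\Bigl(\frac{\kappa d^2}Q(h+\log Q)\Bigr).
\end{equation}

Next let $\ell\nmid N$ be a prime with $\nu_\ell=0$. The reduction $\overline D$ of $D$ modulo $\ell$ is stable under $\Fr$. By \eqref{ES}, the reduction of $T_\ell D$ is therefore at least $\overline D$. So the closure of $T_\ell D$ contains the whole subscheme $\cD\otimes\mathbb F_\ell$, and its intersection number with $\cD$ above $\ell$ is at least $d\log\ell$.

If moreover $(m,\ell M)=1$, then $T_{m\ell}D=T_\ell T_mD$, and so $D_{m\ell}\geq\nu_mT_\ell D$. Hence the points above $\ell$ contribute at least $\nu_md\log\ell$ to $\beta_{m\ell}$. Different factorizations $n=m\ell$ give contributions in different characteristics, so these may be added.

For a given $m\leq Q$, Lemma \ref{isog} shows that only $O((\log Q)^2)$ primes $\ell\leq Q/m$ have been excluded. They contribute $O(\log\log Q)$ to $\sum(\log\ell)/\ell$. By the estimates of Chebyshev and Mertens, the sum over the remaining primes satisfies
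\[
\sum_{\ell\leq Q/m}\frac{\log\ell}\ell\exp\Bigl(-\frac{2\pi\ell m}{\kappa Q}\Bigr)\geq\log\frac Qm-O(\log\log Q).
\]
This holds trivially for $Q<m\leq Q^2$ as well. Multiply by $d\nu_m/m$, sum over $m\leq Q^2$, and use Lemma \ref{isog} again. We obtain
\begin{equation}\label{lower}
\sum\beta_nw_n\geq dW\bigl(\log Q-O((\log\log Q)^2)\bigr).
\end{equation}

Insert \eqref{upper} and \eqref{lower} into Lemma \ref{balance}, and divide by $dW$. Since $W\geq1$ and $1/Q\leq e^{-\kappa}$, this gives
\[
\log Q\leq\bigl(1+O(e^{-\kappa})\bigr)\frac{b_1}d+O\Bigl(\frac{\kappa d}Q(h+\log Q)+(\log\log Q)^2\Bigr).
\]
Finally apply \eqref{diag}, noting that $I\gg Q$. The terms $\log Q$ cancel, and the theorem follows.
\end{proof}

\section{Linear bounds}

Theorem \ref{linear} is obtained by combining Theorem \ref{main} with the method of \cite{HS}, keeping track of the dependence on the height.

\begin{Lemma}\label{HSlemma}
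There is an absolute constant $c_0\geq1$ such that, if $E,K,d,s$ are as in Theorem \ref{linear} and $h\geq c_0$, then every subgroup $G\subset E(K)$ of order $Q$ satisfies
\[
Q\ll(d+s)\Bigl(1+\frac{\log Q}h\Bigr).
\]
\end{Lemma}

\begin{proof}
Let $v$ run over the $d$ complex embeddings of $K$ and over its finite places, with absolute values normalized so that the product formula holds. Put $h_v=\log^+|j(E)|_v$, so that $\sum h_v=dh$.

Let $\lambda_v$ be the N\'eron local heights \cite[Chapter VI]{Si}. Then $\sum_v\lambda_v(P)=0$ for every non-zero $P\in G$. Let $B_2$ be the periodic second Bernoulli function. The explicit formulae for $\lambda_v$ provide homomorphisms $u_v:G\to\mathbb R/\Z$ with
\begin{equation}\label{local}
\lambda_v(P)\geq\tfrac12B_2(u_v(P))h_v-\epsilon_v.
\end{equation}
Here $\epsilon_v=0$ for finite $v$, and $\epsilon_v$ is an absolute constant for infinite $v$.

For a subset $S\subset G$ with $t\geq2$ elements, let $\Sigma_v$ be the sum of $\lambda_v(P-P')$ over the ordered pairs of distinct points of $S$. The Fourier coefficients of $B_2$ are non-negative, so \eqref{local} gives $\Sigma_v\geq-th_v/12$ for finite $v$. For infinite $v$, Elkies' lemma (see \cite{HS,BP}) states that
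\[
\Sigma_v\geq-\tfrac12t\log t-\tfrac1{12}th_v-O(t).
\]

Either some infinite $v_0$ has $h_{v_0}\geq h/2$, or some finite $v_0$ has $h_{v_0}\geq dh/(2s)$. We may assume $Q\geq16$. Choose $S$ with $t\geq Q/8$ such that $u_{v_0}(S)$ lies in an interval of length $1/8$. We have $B_2\geq1/20$ on $[-1/8,1/8]$. So, if $c_0$ is large enough, \eqref{local} gives in both cases
\[
\Sigma_{v_0}\gg t^2\frac{dh}{d+s}.
\]
On the other hand $\sum_v\Sigma_v=0$, and hence $\Sigma_{v_0}\ll td(h+\log t)$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Put $r=\log\rd(K_G)$ and $\kappa=\log(C_1\Lambda)$, where $C_1$ is a large absolute constant. We may assume that $Q$ is large, so that $2\leq\kappa\leq\log Q$. We may also assume that $Q\geq C_1\kappa\Lambda d$, since otherwise there is nothing to prove.

As $K_G\subset K$, Theorem \ref{main} applies, and $e^{-\kappa}+\kappa[K_G:\Q]/Q\leq2/(C_1\Lambda)$. For $C_1$ and $c$ large enough we obtain
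\[
r\leq\frac h6+\frac{h+\log Q}{4\Lambda}+\frac r4\leq\frac h6+\frac h8+\frac r2.
\]
So $h\geq r\geq c_0$, and Lemma \ref{HSlemma} gives $Q\ll(d+s)\Lambda$.

If $\rd(K_G)\geq Q^\delta$, then $\Lambda\leq2+1/\delta$, and the hypothesis on $r$ holds once $Q$ is large in terms of $\delta$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noncyclic}]
There are at most $y^2$ primitive Dirichlet characters of conductor at most $y$. By the conductor-discriminant formula, an abelian field $A$ of degree $n$ therefore satisfies
\begin{equation}\label{abelian}
\rd(A)\geq(n!)^{1/(2n)}\geq\sqrt{n/e}.
\end{equation}
The root discriminant does not decrease in an extension, and $K_G\supset\Q(\mu_M)$. Since $M\geq Q^{\delta/2}$, we get $\rd(K_G)\geq Q^{\delta/5}$ once $Q$ is large in terms of $\delta$. Now apply Theorem \ref{linear}.
\end{proof}

\section{Integral $j$-invariants}

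\begin{proof}[Proof of Theorem \ref{integral}]
If $E$ has complex multiplication, the assertion is \eqref{CPb}. Otherwise let $G=E(K)_{\tors}$. We may assume that its order $Q$ is at least $25$. Then $E$ and the points of $G$ descend to $K_G$, and \eqref{HSb} gives
\[
Q\ll[K_G:\Q]\log2d.
\]
If $[K:K_G]>\log d$, this is already $Q\ll d$. If not, then $\rd(K_G)\geq d^\delta$ by hypothesis. Since $Q\ll d\log2d$, this is at least $Q^{\delta/2}$ for large $Q$. Theorem \ref{linear} with $s=0$ then gives $Q\ll_\delta d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
By \eqref{HSb} we may assume that $d$ is large in terms of $\delta$. Let $K'$ be a subfield with $[K:K']\leq\log d$. Then $K'\neq\Q$.

In case (a) we have $K'=K$. In case (b) the prime $p$ is totally ramified in $K'$, so $\rd(K')\geq p^{1/2}$. In case (c), let $A$ be the abelian subfield. Then $[A:A\cap K']=[AK':K']\leq\log d$, so \eqref{abelian} applied to $A\cap K'$ gives $\rd(K')\geq d^{\delta/3}$.

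In all three cases Theorem \ref{integral} applies, with $\delta/3$ in place of $\delta$.
\end{proof}

\end{document}
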